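\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}

\title{Hyperconvex diversities and fixed points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Pi\c{a}tek and Esp\'inola proved that the metric space induced by a bounded hyperconvex diversity has the fixed point property for nonexpansive mappings, and that boundedness of the metric alone is not enough. We give short proofs of both statements. The fixed point is obtained from one application of hyperconvexity to an explicitly defined family of balls, without Zorn's lemma, compactness, normal structure or completeness. The counterexample is a translation of the integers acting on a tight span.

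\medskip
\noindent{\bf Key words}: Diversities, fixed points, hyperconvexity, invariant sets, nonexpansive mappings, tight spans.

\section{Introduction}

Diversities were introduced by D. Bryant and P. Tupper in \cite{BT}. They assign a size to every finite set, much as a metric does to every pair of points. Bryant and Tupper extended to them the notion of hyperconvexity, due for metric spaces to N. Aronszajn and P. Panitchpakdi \cite{AP}, together with the construction of the tight span.

A classical theorem of R. Sine \cite{Si} and P. Soardi \cite{So}, see also J.B. Baillon \cite{B}, says that nonexpansive self-mappings of bounded hyperconvex metric spaces have fixed points. B. Pi\c{a}tek and R. Esp\'inola \cite{PE} found that the metric induced by a hyperconvex diversity may fail to be hyperconvex. Their main result is that it nevertheless has the fixed point property when the diversity is bounded \cite[Theorem 4.2]{PE}, while it may lack this property when only the metric is bounded \cite[Theorem 3.11]{PE}.

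Their proof of the positive statement follows the scheme of W.A. Kirk \cite{K1} and Baillon \cite{B}. Hyperconvexity is applied once to show that chains of nonempty intersections of balls have a common point. Zorn's lemma then gives a minimal invariant set. An extremal problem for the diversity and a second application of hyperconvexity show that this set is a singleton. One may also stop after verifying these two properties, compactness and normal structure, and quote an abstract fixed point theorem \cite{P,K2}. We know of no earlier proof that dispenses with them.

The proof given here needs neither. In any metric space one can cut an invariant set down, by balls of radius $r$, to an invariant set of diameter at most $r$, provided the result is allowed to be empty. We do this for $r=1/2,1/3,\dots$ without asking whether any point survives. Only at the end do we look at the diversity, and we check that all the balls used satisfy together the hypothesis in the definition of hyperconvexity. Their common point is fixed. The cutting step is a variant of an argument of A.A. Gillespie and B.B. Williams \cite{GW}, with which Kirk \cite{K2} had already avoided Zorn's lemma under assumptions of countable compactness and normal structure. Our contribution is to separate that step from any question of nonemptiness and to settle all scales with a single inequality.

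Section 2 collects the definitions. Section 3 gives the counterexample, and is the only place where a result from the literature is used. Section 4, which is independent of Section 3, proves the fixed point theorem.

\section{Preliminaries}

We write $\bar B(x,r)$ for the closed ball with center $x$ and radius $r$ in a metric space $(X,d)$, and agree that $\diam\emptyset=0$. A mapping $T\colon X\to X$ is {\sl nonexpansive} if $d(Tx,Ty)\le d(x,y)$ for all $x,y\in X$. A set $A\subseteq X$ is {\sl invariant} if $T(A)\subseteq A$; the empty set is allowed. The family of finite subsets of $X$ is denoted by $\langle X\rangle$. The definitions below come from \cite{BT}.

\begin{definition}
A {\sl diversity} is a pair $(X,\delta)$, with $\delta\colon\langle X\rangle\to[0,\infty)$, such that
\begin{enumerate}
\item $\delta(A)=0$ exactly when $|A|\le 1$;
\item $\delta(A\cup C)\le\delta(A\cup B)+\delta(B\cup C)$ whenever $B\ne\emptyset$.
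\end{enumerate}
It is {\sl bounded} if $\delta$ is a bounded function. Its {\sl induced metric} is $d(x,y)=\delta(\{x,y\})$.
\end{definition}

For $g\in G$ the second axiom gives $\delta(G\cup\{x\})\le\delta(G)+d(x,g)$. Adding points one at a time, we get
\begin{equation}\label{add}
\delta(F)\le\delta(G)+\sum_{x\in F\setminus G}d(x,g)\qquad\text{for } g\in G\subseteq F\in\langle X\rangle.
\end{equation}
In particular, taking $G=\{g\}$,
\begin{equation}\label{diam}
\delta(F)\le(|F|-1)\diam F\qquad\text{for nonempty } F\in\langle X\rangle.
\end{equation}

\begin{definition}
Let $P_X$ be the set of functions $f\colon\langle X\rangle\to\R$ with $f(\emptyset)=0$ and
\[
\delta\Big(\bigcup_{A\in\mathcal A}A\Big)\le\sum_{A\in\mathcal A}f(A)\qquad\text{for every finite }\mathcal A\subseteq\langle X\rangle .
\]
The diversity is {\sl hyperconvex} if for each $f\in P_X$ there is $z\in X$ such that $\delta(A\cup\{z\})\le f(A)$ for all $A\in\langle X\rangle$.
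\end{definition}

As in \cite{PE}, we apply this to functions of the form $f(A)=\sum_{x\in A}\rho(x)$ with $\rho\colon X\to[0,\infty)$. Such a function is subadditive, so it belongs to $P_X$ as soon as $\delta\le f$. Hence, in a hyperconvex diversity,
\begin{equation}\label{hyp}
\delta(F)\le\sum_{x\in F}\rho(x)\ \text{ for all }F\in\langle X\rangle
\quad\Longrightarrow\quad
\bigcap_{x\in X}\bar B(x,\rho(x))\ne\emptyset .
\end{equation}

The {\sl tight span} $T_X$ of a diversity $(X,\delta)$ is the set of pointwise minimal elements of $P_X$. We set $\delta_T(\emptyset)=0$ and, for a nonempty finite $F\subseteq T_X$,
\begin{equation}\label{span}
\delta_T(F)=\sup\Big\{\delta\Big(\bigcup_{f\in F}A_f\Big)-\sum_{f\in F}f(A_f)\colon A_f\in\langle X\rangle\text{ for each }f\in F\Big\}.
\end{equation}

\begin{theorem}[Bryant and Tupper {\cite[Sections 2 and 3]{BT}}]\label{BT}
The pair $(T_X,\delta_T)$ is a hyperconvex diversity. For every $x\in X$ the function $h_x(A)=\delta(A\cup\{x\})$ belongs to $T_X$, and $\delta_T(\{h_x,f\})=f(\{x\})$ for all $f\in T_X$.
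\end{theorem}

\section{Bounded induced metrics and fixed point free isometries}

The example in \cite{PE} is the tight span of the counting diversity on a sequence of points, with a mapping built from the one-sided shift. Much of the work there goes into extending that shift to the tight span. We keep the diversity but use the two-sided shift, which acts on the tight span by symmetry.

\begin{theorem}\label{example}
There is a hyperconvex diversity whose induced metric space is bounded and has a surjective isometry without fixed points.
\end{theorem}

\begin{proof}
Give $\Z$ the diversity $\delta(A)=\max\{|A|-1,0\}$ and consider the hyperconvex diversity $(T_\Z,\delta_T)$.

Every $f\in T_\Z$ satisfies $f(\{0\})\le1$. Indeed, adding one point to a set raises $\delta$ by at most $1$, so a larger value of $f(\{0\})$ could be lowered to $1$ without leaving $P_\Z$. By Theorem \ref{BT}, all of $T_\Z$ lies within distance $1$ of $h_0$.

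Define $(\sigma f)(A)=f(A+1)$. Since translations preserve $\delta$, the mapping $\sigma$ is an order automorphism of $P_\Z$. It therefore maps $T_\Z$ onto itself, and it preserves $\delta_T$ by \eqref{span}. In particular it is an isometry of the induced metric.

Suppose that $f\in T_\Z$ and $\sigma f=f$. Let $A\in\langle\Z\rangle$ be nonempty. The inequality defining $P_\Z$, applied to $k$ pairwise disjoint translates of $A$, reads $k|A|-1\le kf(A)$. As $k$ is arbitrary, $f(A)\ge|A|\ge h_0(A)$. Thus $f\ge h_0$, while $f(\{0\})\ge1>0=h_0(\{0\})$. This contradicts the minimality of $f$.
\end{proof}

\section{Bounded diversities and invariant sets}

We begin with the cutting step, which is valid in every metric space.

\begin{lemma}\label{cut}
Let $T$ be a nonexpansive self-mapping of a metric space, $A$ an invariant set and $r>0$. Then there is $W\subseteq A$ such that the possibly empty set
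\[
K=A\cap\bigcap_{w\in W}\bar B(w,r)
\]
is invariant and has diameter at most $r$.
\end{lemma}

\begin{proof}
For $S\subseteq A$ write $S^*=\{a\in A\colon d(a,s)\le r\text{ for all }s\in S\}$. Let $W$ be the union of all $S\subseteq A$ for which $S^*$ is invariant; $S=\emptyset$ is one of them. Then $K=W^*$ is the intersection of these sets $S^*$, so it is invariant.

Let $x\in K^*$. By nonexpansivity, the set $(W\cup\{Tx\})^*=K\cap\bar B(Tx,r)$ lies between $T(K)$ and $K$. So it is invariant, whence $Tx\in W\subseteq K^*$. This shows that $K^*$ is invariant, and so $K\subseteq W$ by the definition of $W$. Since $K=W^*$, any two points of $K$ are within distance $r$.
\end{proof}

\begin{theorem}\label{main}
If $(X,\delta)$ is a bounded hyperconvex diversity, then every mapping $T\colon X\to X$ that is nonexpansive for the induced metric has a fixed point.
\end{theorem}

\begin{proof}
After rescaling we may assume that $\delta\le1$. Put $W_1=K_1=X$. For $n\ge2$ let $W_n$ and $K_n$ be the sets given by Lemma \ref{cut} for $A=K_{n-1}$ and $r=1/n$, so that
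\begin{equation}\label{chain}
W_n\subseteq K_{n-1},\qquad K_n=K_{n-1}\cap\bigcap_{w\in W_n}\bar B(w,1/n).
\end{equation}
Each $K_n$ is invariant and has diameter at most $1/n$, so any point of $\bigcap_nK_n$ is fixed by $T$.

Suppose that $\bigcap_nK_n=\emptyset$. By \eqref{chain}, each $x\in X$ then lies in only finitely many of the sets $W_n$; let $n(x)$ be the last such index. We claim that
\begin{equation}\label{key}
\delta(F)\le\sum_{x\in F}\frac1{n(x)}\qquad\text{for all }F\in\langle X\rangle .
\end{equation}
Given $F\neq\emptyset$, let $n$ be the largest value of $n(x)$ on $F$, let $G\subseteq F$ be the set where it is attained, and put $k=|G|$. If $k\ge n$, then $\delta(G)\le1\le k/n$. If $k<n$, then $G\subseteq W_n\subseteq K_{n-1}$, and \eqref{diam} gives
\[
\delta(G)\le\frac{k-1}{n-1}\le\frac kn .
\]
Now fix $g\in G$. For $x\in F\setminus G$ we have $g\in K_{n-1}\subseteq K_{n(x)}$ and $x\in W_{n(x)}$, so $d(x,g)\le1/n(x)$. Inserting these bounds in \eqref{add} proves \eqref{key}.

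By \eqref{hyp} there is $z\in X$ with $d(z,x)\le1/n(x)$ for all $x\in X$. In particular $d(z,w)\le1/n$ whenever $w\in W_n$. By \eqref{chain} and induction, $z$ lies in every $K_n$, a contradiction.
\end{proof}

\begin{remark}
Taking a smallest invariant set in order to bound its diameter is the idea of \cite{GW,K2}; a recent use of it can be found in \cite[Section 4]{EJS}. The invariance of $K^*$ is essentially Kirk's observation \cite{K1} on the Chebyshev center of a minimal invariant set. In the arguments of \cite{GW,K2,EJS} a normal structure hypothesis supplies a point at each stage, and compactness or completeness is needed to pass to the limit. Inequality \eqref{key} replaces both. Note also that $W_n$ and $K_n$ are explicitly defined, so the proof of Theorem \ref{main} makes no use of the axiom of choice.
\end{remark}

\begin{remark}
The same proof works under a weaker hypothesis than boundedness, namely that the numbers $m_k=\sup\{\delta(F)\colon|F|\le k\}$ are finite and $m_k=o(k)$. Assume that $X$ has at least two points and set
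\[
\varphi(t)=\sup_{k\ge1}\frac{\min\{(k-1)t,\,m_k\}}{k}\qquad(t\ge0).
\]
This function is $1$-Lipschitz. For $t>0$ the terms of the supremum are smaller than $t$ and tend to $0$, and the second one is positive, so $0<\varphi(t)<t$. Hence the numbers $r_1=\diam X$ and $r_n=\varphi(r_{n-1})$ decrease to $0$. By \eqref{diam}, a nonempty set $G$ of $k$ points satisfies $\delta(G)\le kr_1$, and it satisfies $\delta(G)\le kr_n$ if $n\ge2$ and $\diam G\le r_{n-1}$. These are the bounds on $\delta(G)$ needed to repeat the proof, without rescaling, with $r_n$ in place of $1/n$.

The condition $o(k)$ cannot be weakened to $O(k)$. By \eqref{diam}, every diversity with a bounded induced metric has $m_k=O(k)$, including the one in Theorem \ref{example}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} N. Aronszajn and P. Panitchpakdi, Extension of uniformly continuous transformations and hyperconvex metric spaces, Pacific J. Math. 6 (1956), 405--439.

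\bibitem{B} J.B. Baillon, Nonexpansive mapping and hyperconvex spaces, Contemp. Math. 72 (1988), 11--19.

\bibitem{BT} D. Bryant and P.F. Tupper, Hyperconvexity and tight-span theory for diversities, Adv. Math. 231 (2012), 3172--3198; arXiv:1006.1095.

\bibitem{EJS} R. Esp\'inola, M. Jap\'on and D. Souza, Fixed points and common fixed points for orbit-nonexpansive mappings in metric spaces, arXiv:2212.13549.

\bibitem{GW} A.A. Gillespie and B.B. Williams, Fixed point theorem for nonexpansive mappings on Banach spaces with uniformly normal structure, Applicable Anal. 9 (1979), 121--124.

\bibitem{K1} W.A. Kirk, A fixed point theorem for mappings which do not increase distances, Amer. Math. Monthly 72 (1965), 1004--1006.

\bibitem{K2} W.A. Kirk, An abstract fixed point theorem for nonexpansive mappings, Proc. Amer. Math. Soc. 82 (1981), 640--642.

\bibitem{P} J.-P. Penot, Fixed point theorems without convexity, Bull. Soc. Math. France M\'em. 60 (1979), 129--152.

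\bibitem{PE} B. Pi\c{a}tek and R. Esp\'inola, Diversities, hyperconvexity and fixed points, Nonlinear Anal. 95 (2014), 229--245. Statement numbers refer to arXiv:1303.7146.

\bibitem{Si} R. Sine, On nonlinear contraction semigroups in sup norm spaces, Nonlinear Anal. 3 (1979), 885--890.

\bibitem{So} P. Soardi, Existence of fixed points of nonexpansive mappings in certain Banach lattices, Proc. Amer. Math. Soc. 73 (1979), 25--29.

\end{thebibliography}

\end{document}
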